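\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tb}{\widetilde{B}}
\newcommand{\bna}{B_{\epsilon,n}(x)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\title[The exponential law for dynamical balls]{A short proof of the exponential law for entry times to dynamical balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haydn and Yang that entry times to Bowen balls are approximately exponential under a regular $\alpha$-mixing measure. The usual decomposition of time into blocks is replaced by two inequalities for the maximal error. The resulting bound is sharper and contains no block length.
\end{abstract}

\maketitle

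\section{Introduction}

This note is about the time that an orbit of a mixing system needs to reach a small set. Limit laws for this time were found by Pitskel~\cite{Pit} and Hirata~\cite{Hir} for Markov chains and Axiom~A maps. Galves and Schmitt~\cite{GS} proved an exponential law with error terms for cylinders under $\psi$-mixing, and Abadi~\cite{A01,A04,A06} weakened the mixing assumption. Abadi and Saussol~\cite{AS} then covered all $\alpha$-mixing processes. On a metric space the natural substitute for a cylinder is a Bowen ball, and for these sets the exponential law is due to Haydn and Yang~\cite{HY}. There are also approaches by the Chen--Stein method~\cite{HY2} and, for metric balls, by generating functions~\cite{KKP}. These require control of short returns, which is not assumed in~\cite{HY}.

The proof in~\cite{HY} follows the scheme of~\cite{GS}. So does the proof for unions of cylinders in~\cite{AS}, which is the shortest earlier argument that we know. Mixing shows that the tail $G(u)$ of the entry time satisfies $G(u+v)=G(u)G(v)$ up to an error $\delta$. One then selects a block length, iterates this relation over the blocks, and estimates the incomplete last block, both for $G$ and for the exponential. Short blocks make the iteration costly and long blocks make the remainder large. The best compromise gives an error of order $\sqrt\delta$. With a further subdivision of the blocks, and under stronger mixing assumptions, Abadi~\cite{A04} obtained bounds of the order of $\delta$.

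We keep only the first step of this scheme. Take the exponential function that agrees with $G$ at one time where $G$ has a value $q\in(\frac12,1)$, and let $D$ be the uniform distance between the two functions. After that time the error is at most $\delta+qD$, by a shift. Before it the error is at most $(\delta+D)/2q$, by doubling. Hence $D=\cO(\delta)$. No iteration or remainder estimate is needed, and there are no errors to balance.

Section~2 contains the statements. Theorem~\ref{main} is the main theorem of~\cite{HY} with an improved error term, and Theorems~\ref{log} and~\ref{holder} are its two applications to entry times. All three are proved in Section~3, without appeal to earlier results. We do not discuss the applications in~\cite{HY} to return times and Young towers.

\section{Main results}

Let $T$ be a continuous map of a compact metric space $(X,d)$ which preserves a Borel probability measure $\mu$, also written $\PP$. The entry time to a set $A$ is $\tau_A(y)=\min\{j\ge1:T^jy\in A\}$. We write $B(x,r)$ for the open ball of radius $r$, which is empty if $r\le0$. Our targets are the Bowen balls
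$$
B=\bna=\bigcap_{k=0}^{n-1}T^{-k}B(T^kx,\epsilon),
$$
always assumed to have positive measure.

Fix a finite or countable measurable partition $\cA$. The elements of $\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$ are the $n$-cylinders, and $\gamma_n$ is the supremum of their diameters. Throughout, $\mu$ is $\alpha$-mixing: for a function $\alpha$ decreasing to zero,
$$
|\mu(U\cap T^{-n-k}V)-\mu(U)\mu(V)|\le\alpha(k)
$$
whenever $U\in\sigma(\cA^n)$ and $V\in\sigma(\bigcup_j\cA^j)$. As in~\cite{HY}, the regularity of $\mu$ is expressed through
$$
\varphi(\epsilon,\delta,x)=\frac{\mu(B(x,\epsilon+\delta))-\mu(B(x,\epsilon-\delta))}{\mu(B(x,\epsilon))}.
$$

The first two results correspond to Theorems~1 and~2 of~\cite{HY}, where the faster rate $\alpha(n)=\cO(n^{-(2+\kappa)})$ is required. In both, the radius $\epsilon$ is fixed and small. It is enough that $6\epsilon<\operatorname{diam}(\operatorname{supp}\mu)$.

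\begin{thm}\label{log}
Let $\kappa,\zeta>0$ and $0<\gamma<1$. Suppose that $\alpha(n)=\cO(n^{-(1+\kappa)})$, that $\gamma_n=\cO(\gamma^n)$, and that
$$
\varphi(\epsilon,\delta,x)\le C_\epsilon|\log\delta|^{-(3+\zeta)}
$$
for small $\delta$, uniformly in $x$.

Then there are $\omega,C_1>0$ such that every $B=\bna$ has a parameter $\lambda_B\in(0,2)$ with
$$
\sup_{t>0}\left|\PP\Big(\tau_B>\frac{t}{\lambda_B\mu(B)}\Big)-e^{-t}\right|\le C_1\mu(B)^\omega .
$$
\end{thm}

Under a power bound for the annuli, the cylinders may shrink polynomially.

\begin{thm}\label{holder}
Let $a,\kappa,\zeta>0$ with $a\zeta>3$. Suppose that $\alpha(n)=\cO(n^{-(1+\kappa)})$, that $\gamma_n=\cO(n^{-a})$, and that $\varphi(\epsilon,\delta,x)\le C_\epsilon\delta^\zeta$ for small $\delta$, uniformly in $x$.

Then the conclusion of Theorem~\ref{log} holds.
\end{thm}

We come to the main theorem, which needs no rates. Given an integer $N>n$, let $\tb$ be the union of the $N$-cylinders contained in $B$. Fix $0<C'<1$ and put $s=\alpha^{-1}(C'\mu(\tb))+N$. The convention for $\alpha^{-1}$ is immaterial: $s$ may be any real number with
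\begin{equation}\label{s}
s\ge N\qquad\text{and}\qquad\alpha(\lceil s\rceil-N)\le C'\mu(\tb).
\end{equation}

\begin{thm}\label{main}
Put $c=\frac14(1-C')$. Let $B=\bna$ and $n<N<\frac14\mu(B)^{-1}$, and suppose that for some number $\vartheta$
\begin{equation}\label{reg}
\varphi(\epsilon,\gamma_{N-k},T^kx)\le\vartheta\,\frac{\mu(B)}{ns},\qquad 0\le k<n.
\end{equation}

Then there is a $\lambda_B$ with $\frac{c^2}{2s}<\lambda_B<2$ such that for all $t>0$
\begin{equation}\label{new}
\left|\PP\Big(\tau_B>\frac{t}{\lambda_B\mu(B)}\Big)-e^{-t}\right|
\le\vartheta\frac{t}{s\lambda_B}+\frac{2N\mu(B)+\alpha(N)}{c}.
\end{equation}
In particular, for every $f\in\big(2N,\frac12\mu(B)^{-1}\big)$ the left side is at most
\begin{equation}\label{old}
\vartheta\frac{t}{s\lambda_B}+2f\mu(B)+\frac1c\,\frac{sN}{f}+\frac1c\,\frac{s\,\alpha(N)}{f\mu(\tb)}.
\end{equation}
\end{thm}

Theorem~5 of~\cite{HY} assumes~\eqref{reg} for all $x$, $n$ and $\epsilon<\epsilon_0$, with $N=N(n)$ and $\vartheta=\vartheta_n(\epsilon)\to0$. It asserts $C/s<\lambda_B<2$ and the bound~\eqref{old}, with unspecified constants $C_5,C_6$ in place of $1/c$. It therefore follows by applying Theorem~\ref{main} to each ball.

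\section{Distribution of the first entry time to Bowen balls}

We prove three lemmata, then Theorem~\ref{main}, and finally Theorems~\ref{log} and~\ref{holder}. By invariance, the probability of visiting a set $A$ at one of $k$ prescribed times is at most $k\mu(A)$. We refer to this as the union bound.

The first lemma replaces the block decomposition. Stability of the lack of memory property is a classical subject, see Hoang Huu Nhu~\cite{Nhu} and Azlarov~\cite{Az}. Those papers assume a bound on $|G(u+v)/G(u)-G(v)|$, which is more than $\alpha$-mixing provides.

\begin{lemma}\label{stable}
Let $G:[0,\infty)\to[0,1]$ be non-increasing, with $|G(u+v)-G(u)G(v)|\le\delta$ for all $u,v\ge0$. If $m>0$ and $q=G(m)\in(\frac12,1)$, then
$$
\sup_{u\ge0}|G(u)-q^{u/m}|\le\frac{\delta}{\min\{1-q,\,2q-1\}}.
$$
\end{lemma}

\begin{proof}
Put $E(u)=q^{u/m}$ and $D=\sup|G-E|\le1$. If $u\ge m$, then
$$
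|G(u)-E(u)|\le\delta+q\,|G(u-m)-E(u-m)|\le\delta+qD.
$$
If $u\le m$, then $G(u)+E(u)\ge2q$, and so
$$
2q\,|G(u)-E(u)|\le|G(u)^2-E(u)^2|\le\delta+|G(2u)-E(2u)|\le\delta+D.
$$
Hence $D\le\delta+qD$ or $2qD\le\delta+D$, and either inequality gives the claim.
\end{proof}

The proof of Theorem~\ref{main} uses mixing only through the next lemma. Part~(a) is the standard gap estimate (cf.~\cite{GS,AS} and~\cite[Lemma~2]{HY}). Part~(b) will bound $\lambda_B$ from below. The idea of using well separated visits for this purpose comes from~\cite{GS,A06}.

\begin{lemma}\label{mix}
Let $A\in\sigma(\cA^N)$, $p=\mu(A)$ and $G(u)=\PP(\tau_A>u)$. Then
\begin{itemize}
\item[(a)] $|G(u+v)-G(u)G(v)|\le2Np+\alpha(N)$ for all real $u,v\ge0$;
\item[(b)] $G(j)-G(j+g)\ge pG(j)-\alpha(g-N)$ for all integers $j\ge0$ and $g\ge N$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\{\tau_A>j\}\in\sigma(\cA^{j+N})$.

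(a) Let $j=\lfloor u\rfloor$ and $W=\{\tau_A>j\}\cap T^{-j-2N}\{\tau_A>v\}$. By mixing, $\mu(W)$ is within $\alpha(N)$ of $G(u)G(v)$. A point of $W\setminus\{\tau_A>u+v\}$ visits $A$ at a time in $(j,j+2N]$, and a point of $\{\tau_A>u+v\}\setminus W$ does so at a time in $(j+v,j+v+2N]$. By the union bound, $\mu(W)$ is within $2Np$ of $G(u+v)$.

(b) The event $\{j<\tau_A\le j+g\}$ contains $\{\tau_A>j\}\cap T^{-j-g}A$, which by mixing has measure at least $pG(j)-\alpha(g-N)$.
\end{proof}

The last lemma is a form of the annulus estimate~\cite[Lemma~5]{HY}.

\begin{lemma}\label{annulus}
We have $\mu(B\setminus\tb)\le\sum_{k=0}^{n-1}\varphi(\epsilon,\gamma_{N-k},T^kx)$. Under~\eqref{reg} this is at most $\vartheta\mu(B)/s$.
\end{lemma}

\begin{proof}
If $y\in B\setminus\tb$, then the $N$-cylinder of $y$ contains a point $z$ with $d(T^kz,T^kx)\ge\epsilon$ for some $k<n$. Since $T^ky$ and $T^kz$ share an $(N-k)$-cylinder, $T^ky$ lies in $B(T^kx,\epsilon)\setminus B(T^kx,\epsilon-\gamma_{N-k})$. This set has measure at most $\varphi(\epsilon,\gamma_{N-k},T^kx)$. Now use invariance and sum over $k$.
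\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $p=\mu(\tb)$, $G(u)=\PP(\tau_{\tb}>u)$ and $g=\lceil s\rceil$. Since $s\ge N\ge2$, we have $g\le\frac32s$ and $p\le\mu(B)<\frac18$. Assume first that $p\ge\frac14\mu(B)$.

Let $m\ge1$ be the first integer with $G(m)\le1-c$, or $m=\infty$ if there is none. For $0\le j<m$, Lemma~\ref{mix}(b) and~\eqref{s} give
$$
G(j)-G(j+g)\ge p\,(G(j)-C')\ge3cp.
$$
The sum of the left side over these $j$ telescopes to at most $g$. Hence $m\le g/(3cp)<\infty$. Define
$$
q=G(m),\qquad\lambda_B=\frac{-\log q}{m\mu(B)}.
$$
By the union bound $1-q\le mp$ and $q\ge G(m-1)-p>\frac34-\frac18$. Thus $\frac58<q\le1-c$. In this range $1-q<-\log q<2(1-q)$, and therefore
$$
\frac{c^2}{2s}\le\frac{3c^2p}{g\mu(B)}\le\frac{c}{m\mu(B)}<\lambda_B<\frac{2p}{\mu(B)}\le2.
$$

Now let $u=t/(\lambda_B\mu(B))$, so that $q^{u/m}=e^{-t}$. As $\min\{1-q,2q-1\}\ge c$, Lemmata~\ref{stable} and~\ref{mix}(a) give
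\begin{equation}\label{cyl}
|G(u)-e^{-t}|\le\frac{2Np+\alpha(N)}{c}.
\end{equation}
By the union bound and Lemma~\ref{annulus},
$$
0\le G(u)-\PP(\tau_B>u)\le u\,\mu(B\setminus\tb)\le\vartheta\frac{t}{s\lambda_B}.
$$
These two estimates add up to~\eqref{new}.

The remaining case $p<\frac14\mu(B)$ is degenerate, because Lemma~\ref{annulus} then forces $\vartheta/s>\frac34$. With $\lambda_B=\frac12$ the right side of~\eqref{new} exceeds $\frac32t$, which settles $t\ge1$. For $t<1$ the numbers $\PP(\tau_B\le2t/\mu(B))\in[0,2t]$ and $1-e^{-t}\in[\frac t2,t]$ differ by at most $\frac32t$, so~\eqref{new} holds again.

Finally,~\eqref{new} implies~\eqref{old} since $s\ge1$, $2\mu(B)<1/f$ and $f\mu(\tb)<1$.
\end{proof}

\begin{remark}
The exceptional times in the proof of Lemma~\ref{mix}(a) form intervals of length $2N$. So $2Np$ can be replaced there, and in~\eqref{cyl}, by the probability of an entry by time $2N$. The error in~\eqref{cyl} is then $\cO(\PP(\tau_{\tb}\le N)+\alpha(N))$. The bound in~\cite{AS} is of the order of the square root of this quantity.
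\end{remark}

\begin{proof}[Proof of Theorems~\ref{log} and~\ref{holder}]
Write $b=\mu(B)$. Implied constants do not depend on $x$, $n$ or $t$. In both theorems there is a $\xi>3$ with $\varphi(\epsilon,\gamma_j,\cdot)=\cO(j^{-\xi})$ for large $j$. Choose $\eta<1$ with $\eta(1+\kappa)>1$ and $\eta(\xi-2)>1$.

We first check that $n=\cO(b^{-\eta})$. Pick two points of $\operatorname{supp}\mu$ at distance greater than $6\epsilon$. Every ball of radius $2\epsilon$ misses the $\epsilon$-ball about one of them, so its measure is at most some fixed $\rho<1$. Fix $\ell$ with $\gamma_\ell<\epsilon$. Then the union $U_k$ of the $\ell$-cylinders that meet $B(T^kx,\epsilon)$ has measure at most $\rho$. For an integer $h\ge1$ let $V_i=\bigcap_{j=0}^{i-1}T^{-j(\ell+h)}U_{j(\ell+h)}$. Mixing gives $\mu(V_{i+1})\le\rho\mu(V_i)+\alpha(h)$, and $B\subset V_i$ for $i=\lceil n/(\ell+h)\rceil$. Hence
$$
b\le\rho^{n/(\ell+h)}+\frac{\alpha(h)}{1-\rho}.
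$$
The choice $h=\lceil n^{1/(\eta(1+\kappa))}\rceil$ yields $b=\cO(n^{-1/\eta})$, as required.

We may assume that $b$ is small, since otherwise $\lambda_B=1$ and a large $C_1$ will do. Put $N=n+\lceil b^{-\eta}\rceil$. Then $N=\cO(b^{-\eta})$, so $N<\frac1{4b}$. Moreover $\alpha(N)=o(b)$ and $\varphi(\epsilon,\gamma_{N-k},T^kx)=\cO(b^{\eta\xi})$ for $k<n$. Lemma~\ref{annulus} gives $\mu(B\setminus\tb)=\cO(b^{\eta(\xi-1)})=o(b)$. Thus~\eqref{s} holds with $C'=\frac12$ and $s=2N$, and~\eqref{reg} holds with $\vartheta=\cO(b^{\eta(\xi-2)-1})$.

Let $\omega=\min\{1-\eta,\frac12(\eta(\xi-2)-1)\}$. Since $s\lambda_B>c^2/2$, the right side of~\eqref{new} is $\cO(b^{2\omega}t+b^\omega)$. This is $\cO(b^\omega)$ for $t\le b^{-\omega}$. For larger $t$, both $\PP(\tau_B>t/(\lambda_Bb))$ and $e^{-t}$ are bounded by their values at $t=b^{-\omega}$, and these are $\cO(b^\omega)$.
\end{proof}

\end{document}
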